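# Rigorous bounds on the moment of inertia–compactness relation of quark stars in $f(R,T,L_m)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work with one equation of state (EoS) indicates that the relation between $\bar I=I/M^3$ and the compactness $C$ of quark stars survives in $f(R,T,L_m)=R+\alpha TL_m$ gravity. We bound this relation without expanding in $C$ or $\alpha$, for whole classes of EoSs. On the branch where $C$ rises with central pressure, a stiffer self-bound fluid has a larger $\bar I$ at equal $C$. Stars of constant sound speed therefore form the optimal envelope of the relation, also in general relativity (GR). Color-superconducting stars lie below their GR curve for $\alpha>0$ and above it for $\alpha<0$. If the effective squared sound speed is at least $0.3$, then $\bar I=2/[C^2(5-4C)]$ holds to 4% up to $C=1/5$, and to 5% with positive quasi-local anisotropy. We also find the limits of universality. A large positive coupling lowers $\bar I$ by 35%. For every negative coupling the mass is unbounded, and the sequence approaches the black-hole point $(C,\bar I)=(1/2,4)$ through unstable configurations.

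## I. Introduction

Couplings between matter and geometry modify GR most strongly at high density, so compact stars are natural places to test them. The $f(R,T)$ and $f(R,L_m)$ theories [1] were unified by Haghani and Harko [2], whose simplest model is $R+\alpha TL_m$. Its mass-radius diagrams were computed in Refs. [3].

Pretel [4] derived the slow-rotation equation of this model and applied it to color-flavor-locked (CFL) quark stars. For one EoS, he found numerically that the $\bar I$–$C$ relation moves by at most 3% for $|\alpha|\le\mu\equiv10^{10}\,{\rm m}^2$, and by about 4% under anisotropy. He found a mass maximum for small negative $\alpha$ but none for large negative $\alpha$, and asked whether the latter stars ever become unstable.

In GR, the accuracy of the relation is known mainly from fits and numerical surveys [5,6]. Analytical explanations use post-Minkowskian series [7], model density profiles [8], linear response [9] or asymptotic expansions [10]. These do not supply an error bound at finite compactness. Sabbadini and Hartle [11] bounded $I$ at given mass and radius for isotropic matter with positive squared sound speed, the maximum being attained at uniform density. Their bounds do not use the stiffness that distinguishes quark matter. Sun and Lattimer [12] recently extremized $I$ under a sound-speed constraint, but at given mass or central density rather than given compactness.

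Here we obtain four results:

1. An ordering of $\bar I$–$C$ curves by stiffness, with the optimal envelope (20) and its anisotropic version (31).
2. The sign of the deviation from GR, Eq. (21).
3. The closed-form bounds (26) and (32).
4. The end point of every CFL sequence with $\alpha<0$, Eq. (30), which answers the stability question of Ref. [4] in the negative.

To our knowledge, the first and third results are new in GR as well.

Section II recalls the field equations. Section III derives the structure equations and a comparison principle for $I$. Section IV describes the matter. Section V treats isotropic and then anisotropic stars, and Sec. VI concludes. We set $G=c=1$.

## II. Field equations of $R+\alpha TL_m$ gravity

Consider a fluid with energy density $\rho$, radial pressure $p$ and tangential pressure $p+\sigma$. We adopt the field equations of Ref. [4], which follow from the prescription $L_m=\mathcal P\equiv p+2\sigma/3$:

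$$
G_{\mu\nu}=8\pi\left(\chi T_{\mu\nu}-2a\mathcal P^2g_{\mu\nu}\right),\qquad a=\frac{\alpha}{16\pi},\qquad \chi=1+a(5\mathcal P-\rho).\tag{1}
$$

These are Einstein's equations for an effective fluid with density, radial pressure and anisotropy

$$
E=\chi\rho+2a\mathcal P^2,\qquad P=\chi p-2a\mathcal P^2,\qquad \Sigma=\chi\sigma .\tag{2}
$$

Such a rewriting is standard for theories of this type [13]. Every statement below that involves only $E$, $P$ and $\Sigma$ therefore holds in GR too. We write $N=E+P$.

## III. Stellar structure equations

### A. TOV equations in scale-free form

For the metric $-e^{2\psi}dt^2+y^{-2}dr^2+r^2d\Omega^2$, with $y^2=1-2m/r$, the Tolman-Oppenheimer-Volkoff (TOV) equations are

$$
m'=4\pi r^2E,\qquad \psi'=\frac{m+4\pi r^3P}{r^2y^2},\qquad P'=-N\psi'+\frac{2\Sigma}{r}.\tag{3}
$$

We measure softness by $k=E'/P'$. For an isotropic fluid, $k=dE/dP$ is the inverse squared sound speed. Define

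$$
\tau=r\psi',\quad V=\frac{8\pi r^2P}{y^2},\quad b=3\tau-V,\quad d=\frac{3m/r-4\pi r^2E}{y^2},\quad s=\frac{8\pi r^2\Sigma}{y^2},\tag{4}
$$

and let a dot denote $r\,d/dr$. Then $y^{-2}=1+2\tau-V$, $\dot y/y=\tau+d-b$ and $4\pi r^2N/y^2=b-d$. Equations (3) become

$$
\begin{aligned}
\dot\tau&=\tau(2+b-2\tau)-d(1+\tau)+s,\\
\dot V&=2V(1+b)-6\tau^2+2d(\tau-V)+2s,\\
\dot b&=b(2+2b-3\tau)-d(3+2b-\tau)+s,\\
\dot d&=d(2b-2\tau-2d-1)+k\,[\tau(b-d)-s].
\end{aligned}\tag{5}
$$

If $m,P\ge0$, then $0\le V\le2\tau$ and $\tau\le b\le3\tau$. If $E'\le0$, then $d\ge0$.

### B. Boundary conditions and stellar sequences

The center is regular, with $\Sigma=O(r^2)$. Regular solutions depend smoothly on the central pressure $P_c$ [14]. At the surface $r=r_s$ we have $P=0$ and match to the Schwarzschild metric, so

$$
M=m(r_s),\qquad C=\frac{M}{r_s},\qquad \tau(r_s)=\frac{C}{1-2C}.\tag{6}
$$

An isotropic fluid is *self-bound* if $E(P)$ is smooth and positive over the pressures considered, including $E_s=E(0)>0$. Its *rising branch* is the initial part of the stellar sequence, starting at zero mass, on which $dC/dP_c>0$.

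We shall use the following *positivity rule*. Suppose a bounded function $u$ obeys $\dot u=hu+\mathcal R$, with $h$ continuous, $h(0)<0$ and $\mathcal R\ge0$. Then $u(r_s)>0$ unless $\mathcal R\equiv0$. This follows on multiplying by the integrating factor, which vanishes at the center.

### C. Moment of inertia

The frame-dragging equation [15,4] reads

$$
\frac{e^\psi y}{r^4}\left(e^{-\psi}y\,r^4\varpi'\right)'=16\pi(N+\Sigma)\varpi ,
$$

with $\varpi\propto1-2I/r^3$ outside the star. As in Refs. [16], put $\phi=\dot\varpi/\varpi$. Then $\phi(0)=0$ and

$$
\dot\phi=-\phi(\phi+3)+(b-d)(\phi+4)+2s,\qquad \frac{I}{r_s^3}=\frac{\phi}{6+2\phi}\bigg|_{r_s}.\tag{7}
$$

This form is awkward for comparing stars, since two density profiles with equal $M$ and $r_s$ must cross. The density drops out if we use

$$
z=y(\phi+2-2\tau),\qquad S=y(1+\tau)=\frac{y+y^{-1}}{2}+\frac{4\pi r^2P}{y}.\tag{8}
$$

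Equations (5) and (7) give

$$
\dot z=4z-\frac{Q}{y},\qquad Q\equiv z^2+3Sz-2,\qquad \dot S=y(V+s-\tau^2),\tag{9}
$$

with $z(0)=2$ and $S(0)=1$. The cancellation reflects the known absence of a matter source for the twist of the comoving Killing field. We have $z>0$ everywhere, because $\dot z>0$ at $z=0$. At the surface,

$$
1-\frac{2I}{r_s^3}=\frac{3y^2}{1+yz}.\tag{10}
$$

At fixed $M$ and $r_s$, therefore, $I$ increases with $z(r_s)$.

### D. Comparison of two mass distributions

Take two stars with equal $M$ and $r_s$, with $m_1\ge m_2\ge0$ and $m_1\not\equiv m_2$. Assume $P_1,P_2\ge0$, $P_1+\Sigma_1\ge0$ and $\tau_1\le4$. Assume also that, for some constant $\beta_0\in[-1,1]$,

$$
\Sigma_1\le\beta_0\frac{2m_1}{r}P_1,\qquad \Sigma_2\ge\beta_0\frac{2m_2}{r}P_2 .\tag{11}
$$

If $\beta_0>1/4$, we further require

$$
4\pi r^3P_2\le2m_2,\qquad 4\pi r^3E_2\ge m_2\,(3-8m_2/r).\tag{12}
$$

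For isotropic stars we take $\beta_0=0$, and $\tau_1\le4$ is automatic when $E_1'\le0$. This is Buchdahl's inequality [17]. Indeed, $X=y(\tau-1)$ starts at $-1$ and obeys $y\dot X=1-X^2-2y^2d$, so $X\le1$. Together with $y^{-2}\le1+2\tau$, this gives $\tau\le4$.

We first compare $S_1$ and $S_2$. Set

$$
v(S,y)=2S-y-\frac1y,\qquad \Phi(S,y)=\frac{S^2+1}{y}-2S+2y-\beta_0(1-y^2)v .
$$

In a star, $v=8\pi r^2P/y$. Equations (9) and (11) give $\dot S_1\le2S_1-\Phi(S_1,y_1)$ and $\dot S_2\ge2S_2-\Phi(S_2,y_2)$. For $v\ge0$ we have $S\ge1+v/2$, and hence

$$
-y^2\,\partial_y\Phi\ \ge\ (1-y^2)\left[2+\beta_0(1-y^2)\right]+(1-2\beta_0y^3)\,v .\tag{13}
$$

Suppose $S_1<S_2$ at some radius. For $y\in[y_1,y_2]$ we then have $0\le v(S_1,y)\le v(S_2,y_2)$. At $S=S_1$, the right side of (13) is nonnegative if $\beta_0\le1/2$. If $1/2<\beta_0\le1$, it is at least $2(1-y^2)-yv$, which is nonnegative by (12).

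Thus $\Phi(S_1,y_1)\ge\Phi(S_1,y_2)$. While $u=S_2-S_1$ is positive, it therefore obeys $\dot u\ge-Ku$ for some constant $K$, and cannot return to zero. But $u(r_s)=0$. Hence $S_1\ge S_2$ everywhere.

Next, $Q_1>0$. Its central value is $8$, and at a first zero we would have

$$
\dot Q_1=z_1\,(8z_1+12S_1+3\dot S_1)>3y_1z_1\,(4+4\tau_1-\tau_1^2)>0 ,
$$

which is impossible. Subtracting the two equations for $z$ now gives

$$
\dot z_2-\dot z_1=\left[4-\frac{z_1+z_2+3S_2}{y_2}\right](z_2-z_1)+Q_1\left(\frac1{y_1}-\frac1{y_2}\right)+\frac{3z_1(S_1-S_2)}{y_2}.
$$

The square bracket equals $-3$ at the center, so the positivity rule applies. We conclude that

$$
S_1\ge S_2\qquad\text{and}\qquad I_1<I_2 .\tag{14}
$$

Moving mass inward thus lowers $I$, even with all pressure and frame-dragging effects included.

## IV. Equation of state and anisotropy model

The CFL EoS [18,4] depends on the bag constant $B$ and on $w=(m_s^2-4\Delta^2)/\sqrt{a_4}$. Here $m_s$ is the strange quark mass, $\Delta$ the gap and $a_4$ the QCD correction. With $W^2=3B+9w^2/16\pi^2$ and $\delta=-w/(\pi W)$, it takes the parametric form

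$$
p=\frac{W^2}{3}(t^2-1),\qquad \rho=3p+W^2\left(\frac43-\delta t\right),\qquad \kappa\equiv\frac{d\rho}{dp}=3-\frac{3\delta}{2t},\tag{15}
$$

for $t\ge1$. Since $|\delta|<4/3$, we have $1<\kappa<5$. If $2\Delta\ge m_s$, then $\delta\ge0$, and $\kappa$ is nondecreasing and at most $3$.

Let $\rho_s$ be the surface density and $\epsilon=a\rho_s$ the dimensionless coupling, so that $E_s=\rho_s(1-\epsilon)$. The two parameter sets of Ref. [4] give:

| | $\delta$ | $\rho_s$ (MeV/fm³) | $\epsilon$ | $\kappa$ at $p=\rho_s/3$ |
|---|---|---|---|---|
| EoS I | 0.219 | 130.1 | $0.0343\,\alpha/\mu$ | 2.775 |
| EoS II | 0.830 | 215.6 | $0.0568\,\alpha/\mu$ | 1.985 |

For isotropic matter, differentiating (2) yields

$$
\frac{dP}{dp}=\chi+ap(1-\kappa),\qquad k=\kappa+\frac{a\,\mathcal N}{dP/dp},\qquad \mathcal N=(5-\kappa)\rho+(\kappa^2-\kappa+4)p>0 .\tag{16}
$$

For anisotropic matter we use the quasi-local law $\sigma=\beta(2m/r)p$ [19]. It corresponds to

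$$
\Sigma=\tilde\beta\,\frac{2m}{r}P,\qquad \tilde\beta=\beta\,\frac{\chi p}{P}.\tag{17}
$$

In GR, $k=\kappa$ and $\tilde\beta=\beta$.

## V. Analytical results

### A. Isotropic configurations

#### 1. Ordering by stiffness

Consider two self-bound fluids such that

$$
k_1>\max(k_2,0)\quad\text{whenever}\quad P_1/E_1\ge P_2/E_2 .\tag{18}
$$

Their surface densities need not be related. For each $C$ common to the two rising branches, rescale both stars to $r_s=1$. This leaves $\bar I$, $k$ and $P/E$ unchanged. We shall show that

$$
D(r,C)=\frac{m_1-m_2}{r^3(1-r^2)}
$$

is positive. This function extends continuously to $0\le r\le1$.

As $C\to0$, Eqs. (3) give $E=(3C/4\pi)[1+o(1)]$ and $E'=-k_sECr\,[1+o(1)]$ uniformly, where $k_s$ is the value of $k$ at $P=0$. Using $(m/r^3)'=4\pi r^{-4}\int_0^r\bar r^3E'\,d\bar r$, we find

$$
D=\tfrac3{10}(k_{s1}-k_{s2})\,C^2+o(C^2)>0 .
$$

If positivity fails, there is a first $C$ at which $D\ge0$ has a zero $r_0$. There $m_1/r^3=m_2/r^3$ and $E_1=E_2$. At an interior point this is tangency. At the end points it follows from $D(0)=\frac{4\pi}{3}(E_1-E_2)$ and $D(1)=-2\pi(E_1-E_2)$.

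Since $m_1\ge m_2$, Sec. III D gives $S_1\ge S_2$. By (8), $P_1\ge P_2$ at $r_0$. For $r_0=0$ we use $S=1+4\pi P_cr^2+o(r^2)$. Now

$$
-\frac{E'}{r}=k\,\mathcal F,\qquad \mathcal F=\frac{(E+P)(m/r^3+4\pi P)}{y^2},\tag{19}
$$

and $\mathcal F$ increases with $P$. By (18), $(E_1-E_2)'/r<0$ at and near $r_0$. Integrating twice from $r_0$ gives $m_1<m_2$ at neighboring points of the star, contradicting $D\ge0$.

Hence $D>0$, and (14) shows that *condition (18) implies $\bar I_1(C)<\bar I_2(C)$ on the common part of the rising branches.*

Let $\bar I_{[k]}(C)$ denote the curve of the linear EoS $E=E_s+kP$, which does not depend on $E_s$. Comparing with two such curves, we obtain

$$
\boxed{\ 0\le k_-<k<k_+\quad\Longrightarrow\quad \bar I_{[k_+]}(C)<\bar I(C)<\bar I_{[k_-]}(C).\ }\tag{20}
$$

Each inequality holds as far as the two rising branches it involves both extend. Neither can be improved, since a constant $k$ may approach $k_\pm$. The upper bound with $k_-=0$ is that of Ref. [11].

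#### 2. Sign of the deviation from GR

Take a CFL EoS with $\delta\ge0$. Restrict to pressures at which $E>0$, $dP/dp>0$ and $p/\rho$ is increasing. By (15), the last condition is $\delta(t+1/t)<8/3$. It holds at least up to $\rho=12\rho_s$ for EoSs I and II. Equation (2) gives

$$
P\rho-pE=-2ap^2(\rho+p).
$$

For $\alpha>0$, let fluid 1 be the effective fluid and fluid 2 the GR fluid. Then $P_1/E_1\ge p_2/\rho_2$ implies $p_1/\rho_1\ge p_2/\rho_2$, so $p_1\ge p_2$. By (16), $k_1>\kappa(p_1)\ge\kappa(p_2)$, which is (18).

For $\alpha<0$, exchange the roles. The same reasoning gives $\kappa(p_1)\ge\kappa(p_2)>k_2$. On the common part of the rising branches, therefore,

$$
\alpha\left[\bar I_\alpha(C)-\bar I_{\rm GR}(C)\right]<0\qquad(\alpha\ne0).\tag{21}
$$

#### 3. Closed-form bounds

Now take any self-bound fluid with

$$
0\le k\le\tfrac{10}{3}\qquad\text{for}\quad 0\le P\le E_s/3 .\tag{22}
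$$

Put $\gamma=d/(\tau b)\ge0$ and $\xi=b/\phi$. We keep the terms in $s$ for use in Sec. V B. Equations (5) and (7) give

$$
\begin{aligned}
\dot\gamma&=k(1-\gamma\tau)+\gamma\left[3\tau-b-5+\gamma\,(b+b\tau+3\tau-\tau^2)\right]-s\,\frac{k+\gamma(\tau+b)}{\tau b},\\
\dot\xi&=b+\xi(5-V-4\xi)+\gamma\tau\xi\,(4\xi-3-2\tau+V)-s\,\frac{\xi(2\xi-1)}{b}.
\end{aligned}\tag{23}
$$

At the center, $\gamma=k/5\le2/3$ and $\xi=5/4$. At the surface, $Mr_s^2/I=2C+2(1-2C)\xi$.

*Background.* Suppose $\gamma$ reaches $3/4$ while $\tau<1/3$. Using $k\le10/3$ and $b\ge\tau$ in (23), we get $\dot\gamma\le-\frac5{12}(1-3\tau)<0$ there, which is impossible. So $\gamma\le3/4$ until $\tau$ reaches $1/3$, and on that interval

$$
\dot\tau=\tau\left[2-2\tau+b(1-\gamma-\gamma\tau)\right]+s\ \ge\ 2\tau(1-\tau).\tag{24}
$$

A star with $\max\tau\le1/3$ thus has increasing $\tau$, and $\max\tau=C/(1-2C)$. It also satisfies

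$$
\frac3{13}\ln\left(1+\frac{13P_c}{3E_s}\right)\le\int_0^{P_c}\frac{dP}{N}=\int_0^{r_s}\frac{\tau\,dr}{r}\le\frac12\ln\frac32 .
$$

Since $(3/2)^{13/6}<22/9$, this gives $P_c<E_s/3$.

Along the sequence, $\max\tau$ varies continuously from zero. It therefore first equals $1/3$ at some $P_c<E_s/3$, exactly when $C$ first equals $1/5$. Up to that point every star has $\tau\le1/3$ and $0\le\gamma\le3/4$.

*Rotation.* Consider trial functions $\hat\xi=\frac54+A\tau-qV$ with constants $A$ and $q$. Let $\mathcal R$ be $\dot{\hat\xi}$ minus the right side of the $\xi$ equation evaluated at $\hat\xi$. From (5),

$$
\begin{aligned}
\mathcal R={}&(7A-3)\tau+(A+6q+4A^2)\tau^2+V\left[\tfrac94-7q-2qb-8Aq\tau+q(4q-1)V\right]\\
&-\gamma\tau\,\mathcal B+s\left[A-2q+\hat\xi(2\hat\xi-1)/b\right],\\
\mathcal B={}&b\left[A(1+\tau)+2q(\tau-V)\right]+\hat\xi\,(4\hat\xi-3-2\tau+V).
\end{aligned}\tag{25}
$$

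The difference $u=\hat\xi-\xi$ obeys $\dot u=hu+\mathcal R$ with $h(0)=-5$. If $\mathcal R$ has a fixed sign, $u(r_s)$ has that sign. The surface value of $\hat\xi$ corresponds to $Mr_s^2/I=\frac52-(3-2A)C$. For all three choices of $(A,q)$ used in this paper, $0\le V\le2\tau\le2/3$ gives $\hat\xi\ge1$ and $\mathcal B\ge0$.

Take first $(A,q)=(\frac3{10},\frac13)$. Dropping $-\gamma\tau\mathcal B$ and using $V\le2b$,

$$
\mathcal R\le-\tau\left(\tfrac9{10}-\tfrac{133}{50}\tau\right)-V\left(\tfrac1{12}+\tfrac23b+\tfrac45\tau-\tfrac19V\right)<0 .
$$

Take next $(A,q)=(\frac57,\frac14)$. The smallest value of $\mathcal R$ occurs at $\gamma=3/4$. For $q=1/4$, Eq. (25) with $s=0$ reads

$$
\begin{aligned}
\mathcal R={}&\left(7A-3-\tfrac52\gamma\right)\tau+\left[(A+\tfrac32+4A^2)(1-\gamma\tau)-\gamma(10A-\tfrac52)\right]\tau^2\\
&+V\left[\tfrac12-(2A\tau+\tfrac12b)(1-\gamma\tau)+\gamma\tau(A+\tfrac12)\right].
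\end{aligned}
$$

With $b\le3\tau$, this gives

$$
\mathcal R\ge\frac{\tau}{392}\left(49+303\tau-1251\tau^2\right)+\frac V{56}\left(28-113\tau+123\tau^2\right)>0 .
$$

The first quadratic is concave, with values $49$ and $11$ at $\tau=0$ and $\tau=1/3$. The second has negative discriminant.

Consequently, *every sequence satisfying (22) reaches $C=1/5$, and from zero mass up to that point*

$$
\boxed{\ \frac52-\frac{12}{5}\,C<\frac{Mr_s^2}{I}<\frac52-\frac{11}{7}\,C.\ }\tag{26}
$$

In particular,

$$
\left|\frac{\bar I}{\bar I_0}-1\right|<0.04,\qquad \bar I_0(C)=\frac{2}{C^2(5-4C)} .\tag{27}
$$

The constants in (26) are close to optimal. As $C\to0$ we have $\gamma\to k_s/5$, and the linear terms of (25) vanish for $q=9/28$ and $A=(6+k_s)/14$. Hence $Mr_s^2/I=\frac52-\frac{15-k_s}{7}C+o(C)$, an expansion of the kind developed in Ref. [7]. So $12/5$ cannot be lowered below $15/7$, nor $11/7$ raised above $5/3$.

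*Application to CFL matter.* Let $\delta\ge0$ and use units with $\rho_s=1$. Then $1+p\le\rho\le1+\kappa p$, so $\mathcal N\le5-\kappa+4(1+\kappa)p$. Also $dP/dp=1+\epsilon[(6-\kappa)p-\rho]$, where the bracket lies between $-1$ and $4p-1$.

- For $0\le\epsilon<1$ we have $P/E_s\ge p$, so it suffices to take $p\le1/3$. There $\kappa\le k\le\kappa+22\epsilon/[3(1-\epsilon)]$.
- For $-1/8\le\epsilon<0$ it suffices to take $p\le3/8$, where $P/E_s\ge8p/9$. There $\mathcal N\le7\kappa$ and $dP/dp\ge15/16$, so $\kappa/15\le k\le\kappa$.

Thus (26) holds for *every* CFL EoS with $2\Delta\ge m_s$ when $-1/8\le\epsilon\le1/23$. By the table in Sec. IV, it also holds for EoSs I and II throughout $|\alpha|\le2\mu$.

#### 4. Large positive coupling

Some restriction on $\alpha$ is necessary. Take $\delta>0$ and $\epsilon=1$, and let $\kappa_s$ be the surface value of $\kappa$. At small $p$, Eq. (2) gives

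$$
E=(5-\kappa_s)\,p+O(p^2),\qquad P=(3-\kappa_s)\,p^2/\rho_s+O(p^3).
$$

The effective fluid is no longer self-bound. In the low-mass limit it is a Newtonian polytrope of index one, with $E\propto\sin(\pi r/r_s)/r$. Hence

$$
\frac{I}{Mr_s^2}\to\frac23-\frac4{\pi^2}\simeq0.261\qquad(C\to0),\tag{28}
$$

which is 35% below the GR value $2/5$ for the same matter.

#### 5. Negative coupling and the black-hole limit

Take any CFL EoS and any $\alpha<0$. By (15), $\chi$ decreases from a positive value to a simple zero $p_*$. By (16), $dP/dp>0$ on $[0,p_*]$. So $N(P)$ is smooth, is positive below $P_*=2|a|p_*^2$, and vanishes at $P_*$ with slope $-\nu$, where

$$
\nu=\frac{(5-\kappa)(\rho+p)}{(\kappa-1)\,p}\bigg|_{p_*}>0 .
$$

The effective density $E$ is now allowed to become negative. Introduce the proper distance $d\ell=dr/y$, and set $g=d\psi/d\ell$ and $H=y/r$. Equations (3) give $dP/d\ell=-Ng$ and

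$$
\begin{aligned}
H^2+2gH&=8\pi P+r^{-2},\\
dg/d\ell&=4\pi(N+2P)-g^2-2gH,\\
d(g-H)/d\ell&=8\pi N-r^{-2}-(g+2H)(g-H).
\end{aligned}\tag{29}
$$

*Existence.* On $[0,P_*]$, the function $N+2P$ lies between two positive constants. The first equation keeps $H$ positive, and bounded away from the center. The second then keeps $g$ positive and bounded above. Away from the center, it also gives $g$ a positive lower bound. For $P_c<P_*$ the pressure therefore falls to zero in a finite distance, producing a regular star.

*Compactness.* As $P_c\to P_*$, the solution converges on bounded intervals of $r$ to anti-de Sitter space. There $P=P_*$ and $y^2=1+r^2/L^2$, with $L^2=3/(8\pi P_*)$. Hence $r_s\to\infty$.

For $r\ge L$ we have $H\le2/L$, while $g(L)\to1/(\sqrt2L)$. Thus $0<g_0\le g\le g_1$ on $[L,r_s]$, with constants independent of $P_c$ near $P_*$. At the surface, the first equation reads $y^2+2gr_sy=1$. Therefore $y\asymp1/r_s$, where $\asymp$ means that the ratio stays between positive constants. In particular, $C\to1/2$.

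*Moment of inertia.* Since $N>0$, Eq. (7) gives $\phi\ge0$. By (9),

$$
\frac{d(rz)}{d\ell}=2-yz(\phi+\tau)\le2-g\,rz .
$$

So $rz$ is uniformly bounded, and $yz=O(y^2)$ at the surface. Equation (10) gives $I/r_s^3=3C-1+O(y^4)$. Finally, $(3C-1)/C^3=4-(1+C)y^4/C^3$.

*Mass.* The integral $\int N\,d\ell$ over $[L,r_s]$ is at most $P_*/g_0$. The integral $\int r^{-2}d\ell$ is also uniformly bounded. Indeed, where $P\ge P_*/2$, $H$ has a positive lower bound and $r$ grows exponentially with $\ell$. The remaining layer has bounded thickness, because $Ng$ has a positive lower bound there.

The third equation in (29) now bounds $\int|g-H|\,d\ell$ uniformly. Therefore

$$
\ln r_s+O(1)=\psi(r_s)-\psi(0)=\int_0^{P_c}\frac{dP}{N}=-\frac1\nu\ln(P_*-P_c)+O(1).
$$

Collecting these estimates, *for every $\alpha<0$, as the central pressure $p_c$ increases to $p_*$,*

$$
\boxed{\ M\asymp(p_*-p_c)^{-1/\nu},\qquad 1-2C\asymp M^{-2},\qquad \bar I=4+O\!\left((1-2C)^2\right).\ }\tag{30}
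$$

The mass maxima found in Ref. [4] at small negative $\alpha$ are thus only local. Ultracompact objects with anti-de Sitter cores have previously been assembled from shells or layers [20], and $\bar I\to4$ is known for strongly anisotropic stars [21]. Here both features arise from one smooth isotropic EoS.

*Stability.* For perturbations that follow the same EoS, Eq. (1) remains the Einstein-Euler system for $(E,P)$. Chandrasekhar's Rayleigh quotient [22] for the squared radial frequency is

$$
\frac{\int\left[e^{3\psi}N f'^2/(k\,y\,r^2)+\mathcal U f^2\right]dr}{\int e^{\psi}Nf^2/(y^3r^2)\,dr},
$$

where $f$ is the rescaled displacement and $\mathcal U$ is a background function, continuous for $r>0$. At $p_*$ we have $k=-1-\nu$, so all stars with $p_c$ near $p_*$ contain a layer with $k<0$. Rapidly oscillating trial functions supported in that layer make the quotient arbitrarily negative. Every sequence with $\alpha<0$ therefore becomes unstable at finite mass, whether or not it has a turning point.

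### B. Anisotropic configurations

We consider continuous sequences starting at zero mass, with $E>0$, $P\ge0$, $P+\Sigma\ge0$, $P'/r<0$, $\tau\le4$ and bounded $\tilde\beta$. We assume that, as $C\to0$, $P/E\to0$ and $k$ tends uniformly to a constant. For the law (17) with $\epsilon<1$, these properties hold at small $C$. Strict inequalities on $k$ are understood to hold in this limit too.

The ordering argument extends to two such sequences obeying (11), (18) and, if $\beta_0>1/4$, (12). The leading term of $D$ is unchanged, because $\Sigma/P=O(C)$. At a zero of $D$, Sec. III D again gives $P_1\ge P_2$. Replace $\mathcal F$ in (19) by $\mathcal F_0=\mathcal F-4\beta_0mP/r^3$. For $P\ge0$,

$$
\partial_P\mathcal F_0\ge\frac{m/r^3+4\pi E}{y^2}-\frac{4\beta_0m}{r^3}\ge0 .
$$

The last step is immediate for $\beta_0\le1/4$ and follows from (12) otherwise. At that point, then,

$$
-P_1'/r\ \ge\ \mathcal F_0(P_1)\ \ge\ \mathcal F_0(P_2)\ \ge\ -P_2'/r\ >\ 0,
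$$

and the same contradiction follows.

Let $\bar I_{[k,\beta]}$ be the curve with constant $k$ and $\tilde\beta=\beta$. If $0\le k_-<k<k_+$ and $-1\le\beta_-\le\tilde\beta\le\beta_+\le1$, we obtain

$$
\bar I_{[k_+,\beta_-]}(C)<\bar I(C)<\bar I_{[k_-,\beta_+]}(C)\tag{31}
$$

on the common rising branches. When a reference value $\beta_\pm$ exceeds $1/4$, the stiffer member of that pair must satisfy (12).

The closed-form argument extends to $0\le k\le10/3$ and $0\le\tilde\beta\le1$, with no need for (12). Now $s\ge0$ and $\gamma(0)\le k/5$. The terms in $s$ lower $\dot\gamma$ and raise $\dot\tau$, so $\gamma\le3/4$ and $\tau\le1/3$ still hold until $C$ first reaches $1/5$. For $(A,q)=(\frac57,\frac14)$, the last term of (25) is nonnegative, and the upper bound in (26) survives.

For the other bound, take $(A,q)=(\frac14,\frac12)$. We have $s\le(2m/r)V\le(b-\tau)V\le\frac23bV$ and $\hat\xi\le(5+\tau)/4$. Hence

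$$
\mathcal R\le-\tau\left(\tfrac54-\tfrac72\tau\right)-V\left[\tfrac54+\tau+b-\tfrac12V-\tfrac1{12}(5+\tau)(3+\tau)\right]<0,
$$

where we used $b\ge V/2$. Up to $C=1/5$, therefore,

$$
\boxed{\ \frac52-\frac52\,C<\frac{Mr_s^2}{I}<\frac52-\frac{11}{7}\,C.\ }\tag{32}
$$

Thus $\bar I$ stays within 5% of $\bar I_0$ when the EoS, the coupling and the anisotropy vary together within this class.

## VI. Final remarks

We have derived bounds on the $\bar I$–$C$ relation of self-bound stars that hold at finite compactness, in $R+\alpha TL_m$ gravity and in GR. The rising branches are ordered by stiffness, linear EoSs give their optimal envelope, and the deviation of CFL stars from GR has the sign of $-\alpha$. Equation (27) gives a proved 4% error bar for an infinite-dimensional class of EoSs. This class includes both CFL models of Ref. [4], over twice the range of couplings for which the relation was tested there.

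The relation is not independent of the coupling in general. It fails by 35% at $\alpha=16\pi/\rho_s$. For every $\alpha<0$ it continues past the Buchdahl limit to the black-hole point, although the stars become unstable on the way.

The closed-form bounds stop at $C=1/5$, which covers a $1.4\,M_\odot$ star with $r_s\ge10.4$ km. They do not reproduce the 3% that Ref. [4] found numerically for one EoS over a larger range of compactness. At higher compactness, and for negative anisotropy, our bounds are the envelopes (20) and (31), whose boundary curves we have not evaluated. For anisotropic stars with $\alpha\ne0$, the hypotheses on $k$ and $\tilde\beta$ concern the stellar profile rather than the EoS alone. Finally, the statements about $\alpha$ rely on the prescription for $L_m$ behind Eq. (1).
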